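\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[String classes]{String classes, Pontrjagin classes and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{57R15, 55P35, 53C08, 22E67}

\begin{abstract}
The string class of a loop group bundle is the integral over the circle of a
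Pontrjagin class. We show that on the loop space of a simply connected manifold
this integral loses no information, and we determine all fundamental groups for
which the same is true. We also use bundle gerbes to construct a closed manifold
which is not string but whose loop space has a reparametrisation equivariant
spin structure.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine when the Pontrjagin class of a bundle can be
recovered from the string class of its loop bundle. Let $K$ be a compact,
simple, simply connected Lie group, let $LK=C^\infty(S^1,K)$ and let
$\widehat{LK}$ be its universal central extension by $U(1)$ \cite{PreSeg}. A
{\em string structure} on a principal $LK$ bundle $P\to M$ is a lift to
$\widehat{LK}$, and one exists exactly when the {\em string class}
$s(P)\in H^3(M,\Z)$ vanishes. The basic example is the loop bundle $LQ\to LX$ of
a $K$ bundle $Q\to X$. When $Q$ is the spin frame bundle of a manifold of
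dimension at least five, a string structure on $LQ$ is also called a {\em spin
structure on $LX$}, and $X$ is called {\em string} if $\frac12p_1(X)=0$.

In \cite{MurSte} Murray and Stevenson found a three-form representing $s(P)$ in
terms of a connection and a Higgs field. They deduced that, in real cohomology,
$s(P)$ is the integral over the circle of the Pontrjagin class of an associated
$K$ bundle on $M\times S^1$. For a loop bundle this is Killingback's formula
\cite{Kil}
\begin{equation}
\label{eq:kil}
s(LQ)=\tau(p(Q)),\qquad
\tau=\int_{S^1}\ev^*\colon H^4(X,\Z)\to H^3(LX,\Z),
\end{equation}
which is known to hold integrally \cite{McL,NikWal}. Murray and Vozzo
\cite{MurVoz} extended the real formula to $LK\rtimes S^1$ bundles. We begin by
observing that the extended formula also holds integrally
(Theorem \ref{th:caloron}).

These formulae show that the string class vanishes when the Pontrjagin class
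does. Our main purpose is to turn this implication into an equivalence wherever
that is possible. McLaughlin \cite{McL} proved the converse for $2$-connected
$X$, and this is the result recorded in the survey \cite{Wal2}. For simply
connected $X$, Kuribayashi \cite{Kur} proved it under restrictions on the
cohomology, and Kuribayashi and Yamaguchi \cite{KurYam} proved it for
four-manifolds, compact homogeneous spaces and their products. Pilch and Warner
\cite{PilWar} gave a counterexample which is not simply connected.

We prove the converse for all simply connected manifolds, and we find exactly
how far that hypothesis can be weakened. Theorem \ref{th:main} says that the
converse holds for every manifold with fundamental group $\Gamma$ if and only if
\begin{itemize}
\item $H^4(\Gamma,\Z)=0$, and
\item every action of $\Gamma$ on a countable free abelian group which preserves
an alternating form lifts to the Heisenberg group of that form.
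\end{itemize}
The criterion is the same if the string class is replaced by its rotation
equivariant refinement, and there is a version for closed manifolds. Free groups
and orientable surface groups satisfy it. The finitely generated abelian groups
which satisfy it are $1$, $\Z$ and $\Z^2$. The proof rests on a computation, for
arbitrary $X$, of the kernel of transgression to the contractible loops
(Theorem \ref{th:kernel}).

Finally we consider reparametrisations. The example of Pilch and Warner
disappears if the lift is required to be $\Diff^+(S^1)$ equivariant. Waldorf
\cite[Section 1]{Wal1} records it as an open question whether a spin manifold is
string exactly when its loop space has a $\Diff^+(S^1)$ equivariant spin
structure. A characterisation of string manifolds is known if one adds a fusion
product \cite{Wal1,KotMel}. Using the connection and curving of \cite{MurSte} we
show that the answer to the question is no (Theorem \ref{th:diff}).

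The algebra of Section \ref{sec:heis} has several antecedents. The differential
we call $W$ is of the kind studied by Charlap and Vasquez \cite{ChaVas}. Our
treatment of surface groups combines a cup product identity of Poonen and Rains
\cite{PooRai} with the idea behind the proof that oriented four-manifolds are
spin$^c$ \cite{TeiVog}.

\section{Some preliminaries}

Coefficients are integral unless indicated. Finite dimensional manifolds are
connected and second countable but need not be compact. The smooth and
continuous loop spaces of a manifold are homotopy equivalent, and in topological
arguments we use whichever is convenient.

\subsection{The Pontrjagin class}
\label{sec:pont}

The space $BK$ is $3$-connected and $\pi_4(BK)=\Z$. Let $p\in H^4(BK)$ be the
generator with Chern--Weil form $-\frac1{8\pi^2}\<F,F\>$, the inner product being
the basic one, as in \cite{MurSte}. For $K=\mathrm{Spin}(n)$ with $n\ge5$ we have
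$p=\pm\frac12p_1$. The map $p\colon BK\to K(\Z,4)$ is $5$-connected. So on a space
with the homotopy type of a four-dimensional complex every degree four class is
$p(Q)$ for some $K$ bundle $Q$.

\subsection{Transgression}
\label{sec:trans}

Let $\ev\colon LX\times S^1\to X$ be evaluation and let $\ev_0$ be evaluation at
the base point of $S^1$. Transgression is dual to the map of normalised singular
chains
$$
\sigma\colon C_n(LX)\to C_{n+1}(X),\qquad \sigma(c)=\ev_*(c\times[S^1]).
$$
This is a natural chain map, so $\tau$ is defined for pairs and is compatible
with their exact sequences. It kills chains of constant loops. On spherical
classes it is, up to sign, the adjunction $\pi_n(\Omega X)=\pi_{n+1}(X)$, where
$\Omega X$ is the based loop space.

It follows that $\tau$ is injective on $H^4(S^4)$. It is also injective on
$H^4(\CP^\infty)$. Indeed $L\CP^\infty\simeq\CP^\infty\times S^1$, and if $c$
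generates $H^2(\CP^\infty)$ then $\tau(c^2)=2\ev_0^*(c)\cup\tau(c)$ is twice a
generator of $H^3(L\CP^\infty)=\Z$.

Let $r\colon ES^1\times LX\to ES^1\times_{S^1}LX$ be the circle bundle over the
Borel construction of the rotation action, and let $r_!$ denote integration over
its fibres. The {\em equivariant transgression} is $\tau^{S^1}=r_!\ev_0^*$. Its
pull-back to $LX$ is $\tau$. It vanishes on the constant loops $BS^1\times X$,
because there $\ev_0$ factors through $r$. For connected $X$ we write $L_0X$ for
the component of contractible loops, and $\tau_0$ and $\tau_0^{S^1}$ for the
restrictions of $\tau$ and $\tau^{S^1}$ to it.

\subsection{Complexes of modules}

Let $\Gamma$ be a group and let $C$ be a non-negatively graded chain complex of
$\Z\Gamma$ modules. Write $\mathbb H^n(C)$ for the hyper-Ext group
$\Ext^n_{\Gamma}(C,\Z)$, where $\Ext_\Gamma$ means Ext over $\Z\Gamma$. If $C$ is
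the chain complex of a principal $\Gamma$ covering of a pair then
$\mathbb H^*(C)$ is the cohomology of that pair. There is a natural spectral
sequence $\Ext^i_\Gamma(H_jC,\Z)\Rightarrow\mathbb H^{i+j}(C)$. If $H_jC=0$ for
$j<m$ it gives $\mathbb H^m(C)=\Hom_\Gamma(H_mC,\Z)$ and a natural exact sequence
\begin{equation}
\label{eq:five}
\mathbb H^{m+1}(C)\to\Hom_\Gamma(H_{m+1}C,\Z)\xrightarrow{d_2}
\Ext^2_\Gamma(H_mC,\Z)\xrightarrow{\iota_C}\mathbb H^{m+2}(C).
\end{equation}
If also $H_{m+1}C=0$ it gives an exact sequence
\begin{equation}
\label{eq:gap}
0\to\Ext^2_\Gamma(H_mC,\Z)\xrightarrow{\iota_C}\mathbb H^{m+2}(C)\to
\Hom_\Gamma(H_{m+2}C,\Z).
\end{equation}
We also use the theorem of Baer and Specker \cite{Spe} that a countable subgroup
of a product of copies of $\Z$ is free abelian.

\section{Calorons and the integral string class}

Let $G$ be the trivial group, the rotation group $S^1$ or $\Diff^+(S^1)$. The
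action of $G$ on $LK$ lifts to $\widehat{LK}$ \cite[Section 4.7]{PreSeg}, so
$\G=LK\rtimes G$ has the central extension $\widehat{LK}\rtimes G$. For a
principal $\G$ bundle $P\to M$ we again write $s(P)\in H^3(M)$ for the
obstruction to a lift. The group $\G$ consists of the automorphisms of the
trivial bundle $S^1\times K\to S^1$ which cover an element of $G$. Hence $P$
determines an oriented circle bundle and a $K$ bundle over it,
$$
r\colon Z=P\times_\G S^1\to M,\qquad \tilde P=P\times_\G(S^1\times K)\to Z.
$$
This is the caloron transform of \cite{MurSte,MurVoz}.

Both $s(P)$ and $r_!p(\tilde P)$ are natural in $P$, so they come from classes in
$H^3(B\G)$. In the fibration $BLK\to B\G\to BG$ the fibre is $2$-connected with
$\pi_3=\Z$, and the base has the homotopy type of a point or of $\CP^\infty$. By
the Serre spectral sequence, a generator $S^3\to BLK$ therefore induces an
injection $H^3(B\G)\to H^3(S^3)$. So it is enough to compare the two classes for
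one $LK$ bundle over $S^3$, and this can be done in real cohomology. There they
agree by \cite[Theorem 6.1]{MurSte}.

If $Q\to X$ is a $K$ bundle then $LQ$ is the space of bundle maps
$S^1\times K\to Q$, and $ES^1\times LQ\to ES^1\times_{S^1}LX$ is a principal
$LK\rtimes S^1$ bundle. We call its string class the {\em equivariant string
class} $s^{S^1}(LQ)$. For this bundle $Z=ES^1\times LX$, and evaluation
identifies $\tilde P$ with $\ev_0^*Q$. We obtain

\begin{theorem}
\label{th:caloron}
For a principal $LK\rtimes G$ bundle $P\to M$ we have $s(P)=r_!\,p(\tilde P)$ in
$H^3(M,\Z)$. In particular $s^{S^1}(LQ)=\tau^{S^1}(p(Q))$ and
$s(LQ)=\tau(p(Q))$.
\end{theorem}

\section{Heisenberg groups}
\label{sec:heis}

\subsection{The lifting obstruction}

Let $V$ be a $\Z\Gamma$ module and let $\omega\in\Hom_\Gamma(\Lambda^2V,\Z)$ be
an invariant alternating form. A {\em Heisenberg group} for $\omega$ is a central
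extension $\Z\to\mathcal H\to V$ with commutator form $\omega$.

\begin{definition}
The form $\omega$ is {\em liftable} if, for some Heisenberg group $\mathcal H$,
the action of $\Gamma$ on $V$ lifts to an action by automorphisms of
$\mathcal H$ which fix $\Z$ pointwise. A countable group $\Gamma$ has the
{\em lifting property} if every invariant alternating form on every countable
$\Z\Gamma$ module is liftable.
\end{definition}

The pair $(B(V\rtimes\Gamma),B\Gamma)$ has the $\Gamma$ covering
$(K(V,1),E\Gamma)$. Its chain complex $C(V)$ has homology $0$, $V$ and
$\Lambda^2V$ in degrees $0$, $1$ and $2$. We denote the differential in
\eqref{eq:five} for this complex by
$$
W\colon\Hom_\Gamma(\Lambda^2V,\Z)\to\Ext^2_\Gamma(V,\Z).
$$
By exactness $W(\omega)=0$ if and only if $\omega$ comes from
$H^2(V\rtimes\Gamma,\Gamma)$. This says that $\omega$ is the commutator form on
$V$ of a central extension of $V\rtimes\Gamma$ by $\Z$ which splits over
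$\Gamma$. Such extensions are the groups $\mathcal H\rtimes\Gamma$, so
$$
W(\omega)=0\quad\text{if and only if}\quad\omega\text{ is liftable.}
$$
The group $V\times\Z$ with product
\begin{equation}
\label{eq:product}
(v,m)(w,n)=(v+w,\,m+n+\omega(v,w))
\end{equation}
has an evident $\Gamma$ action and commutator form $2\omega$. Hence $2W=0$.

\subsection{Quadratic refinements}

If $V$ is countable, its quotient by the radical of $\omega$ is a countable
subgroup of $\Hom(V,\Z)$ and so is free abelian. A lift for the quotient pulls
back to a lift for $V$. It is therefore enough to test the lifting property on
modules which are free abelian, and for the rest of this section $V$ is such a
module.

In this case $H^2(V)=\Hom(\Lambda^2V,\Z)$, so the Heisenberg group is unique up
to isomorphism. Using an ordered basis, choose a {\em quadratic refinement}, that
is a function $q\colon V\to\Z/2$ with $q(v+w)=q(v)+q(w)+\omega(v,w)$. Then we may
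take
$$
\mathcal H=\{(v,m)\in V\times\Z\mid m\equiv q(v)\bmod 2\}
$$
with the product \eqref{eq:product} and central generator $(0,2)$. An
automorphism which covers $g\in\Gamma$ and fixes $(0,2)$ has the form
$(v,m)\mapsto(gv,m+\lambda_g(v))$ with $\lambda_g\in\Hom(V,\Z)$. A lift of the
action is thus a family $\lambda_g$ satisfying
\begin{equation}
\label{eq:lambda}
\lambda_g\equiv q\circ g-q \pmod 2,\qquad
\lambda_{gh}=\lambda_g\circ h+\lambda_h.
\end{equation}
Equivalently, $g\mapsto\lambda_{g^{-1}}$ is an integral cocycle lifting the
$\Hom(V,\Z/2)$ valued cocycle $c_g=q\circ g^{-1}-q$. As
$\Hom(V,\Z)\to\Hom(V,\Z/2)$ is onto, $\omega$ is liftable if and only if the
class $[c]$ is the reduction of a class in $H^1(\Gamma,\Hom(V,\Z))$.

\subsection{Examples}

Any one element of $\Gamma$ lifts to an automorphism of $\mathcal H$, so $\Z$ has
the lifting property. Lifts on the factors of a free product combine, so the
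property passes to countable free products.

Next let $\Gamma$ be the fundamental group of a closed oriented surface $\Sigma$
of positive genus. Let $u$ be a $1$-cocycle with values in $V$. The coboundary of
the $\Z/2$ valued cochain $g\mapsto q(u_g)$ is
$$
q(u_h)-q(u_g+gu_h)+q(u_g)=c_g(gu_h)-\omega(u_g,gu_h).
$$
So, if $u\cdot u'=\omega(u\cup u')[\Sigma]\in\Z$, we have
$(c\cup u)[\Sigma]\equiv u\cdot u\bmod2$. Under Poincar\'e duality
$H_1(\Gamma,V)\cong H^1(\Gamma,V)$, the homomorphism $H_1(\Gamma,V)\to\Z/2$ given
by pairing with $[c]$ is therefore $u\mapsto u\cdot u$. It factors through the
quotient by the radical of the form $u\cdot u'$. This quotient is a countable
subgroup of a product of copies of $\Z$, hence free, so the homomorphism lifts to
$\Z$.

For $R=\Z$ or $\Z/2$ the groups $H^*(\Gamma,\Hom(V,R))$ are the cohomology with
coefficients in $R$ of the complex of free abelian groups $C_*(\Gamma,V)$. The
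map $\Ext(H_0(\Gamma,V),\Z)\to\Ext(H_0(\Gamma,V),\Z/2)$ is onto. The universal
coefficient theorem now shows that $[c]$ has an integral lift, so $\omega$ is
liftable.

Lastly let $V=\Z^4$ with symplectic basis $a_1,a_2,b_1,b_2$, so that
$\omega(a_i,b_j)=\delta_{ij}$. Let $g_0=-1$, and let $g_1$ and $g_2$ fix $b_1$
and $b_2$ and act by
$$
g_1\colon (a_1,a_2)\mapsto(a_1+b_1,\,a_2),\qquad
g_2\colon (a_1,a_2)\mapsto(a_1+b_2,\,a_2+b_1).
$$
These three maps commute and preserve $\omega$, so they define an action of
$\Z^3$. Suppose \eqref{eq:lambda} has a solution. Since $q(-v)=q(v)$ we can write
$\lambda_{g_0}=2\mu$. The equation $\lambda_{g_0g}=\lambda_{gg_0}$ gives
$\lambda_g=\mu-\mu\circ g$, so $q'=q+\mu$ is an invariant quadratic refinement.
But $q'(g_1a_1)=q'(a_1)$ forces $q'(b_1)=1$, while $q'(g_2a_2)=q'(a_2)$ forces
$q'(b_1)=0$. This contradiction completes the proof of

\begin{proposition}
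\label{pr:examples}
Countable free products of copies of $\Z$ and of fundamental groups of closed
orientable surfaces have the lifting property. The group $\Z^3$ does not, and it
fails on a module which is free abelian of rank four.
\end{proposition}

\section{Contractible loops}

Let $X$ be a connected CW complex and put $\Gamma=\pi_1(X)$ and $V=\pi_2(X)$. In
this section we compute the kernel of $\tau_0\colon H^4(X)\to H^3(L_0X)$.

\subsection{Killing higher homotopy}
\label{sec:kill}

Attach $4$-cells to $X$ to obtain $X_1$ with $\pi_3(X_1)=0$. Then attach cells of
dimension at least five to obtain $Y$ with $\pi_n(Y)=0$ for $n\ge3$. The
inclusion $j\colon X\to Y$ is the second Postnikov stage. We claim that each
$x\in H^4(X)$ with $\tau_0(x)=0$ extends to a class $y\in H^4(Y)$ with
$\tau_0(y)=0$.

The pair $(X_1,X)$ is $3$-connected. The fibration $\ev_0$ is split by the
constant loops, so $(L_0X_1,L_0X)$ is $2$-connected and
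$\pi_3(L_0X_1,L_0X)\cong\pi_4(X_1,X)$. The relative Hurewicz theorem gives a
surjection
$$
\pi_4(X_1,X)\to H_3(L_0X_1,L_0X).
$$
It is $\Gamma$ invariant, because the action of $\Gamma$ corresponds to moving
the base point along a path of constant loops. It therefore factors through the
coinvariants of $\pi_4(X_1,X)$, which form the group $H_4(X_1,X)$. The resulting
surjection $H_4(X_1,X)\to H_3(L_0X_1,L_0X)$ has $\pm\sigma$ as a left inverse, so
both maps are isomorphisms. The lower homology groups of both pairs vanish, and
hence
\begin{equation}
\label{eq:rel}
\tau_0\colon H^4(X_1,X)\to H^3(L_0X_1,L_0X)
\end{equation}
is an isomorphism.

Since $H^5(X_1,X)=0$ we can extend $x$ to $x_1\in H^4(X_1)$. The class
$\tau_0(x_1)$ vanishes on $L_0X$, so it comes from the relative group. By
\eqref{eq:rel} we can change $x_1$ by a class from $H^4(X_1,X)$ to arrange that
$\tau_0(x_1)=0$. Transgression is injective on $H^4(S^4)$, so $x_1$ now pulls back
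to zero under every map $S^4\to X_1$.

The obstruction to extending $x_1$ over $Y$ lies in
$H^5(Y,X_1)=\Hom(H_5(Y,X_1),\Z)$. It is given by evaluating $x_1$ on the
attaching spheres of the $5$-cells, so it vanishes and there is an extension $y$.
The pair $(L_0Y,L_0X_1)$ is $3$-connected, so $H^3(L_0Y)\to H^3(L_0X_1)$ is
injective. Thus $\tau_0(y)=0$, which proves the claim.

\subsection{The second Postnikov stage}
\label{sec:two}

The universal cover $\tilde Y$ is a $K(V,2)$. By Whitehead's exact sequence
\cite{Whi}, $H_3(\tilde Y)=0$ and $H_4(\tilde Y)$ is the universal quadratic
functor of $V$. In particular $H_4(\tilde Y)$ is generated by the images of
$[\CP^2]$ under the maps $\CP^\infty\to\tilde Y$. Transgression is injective on
$H^4(\CP^\infty)$, so the kernel of $\tau_0$ on $H^4(Y)$ lies in
$$
H^4(Y)'=\{y\in H^4(Y)\mid y\text{ vanishes on }H_4(\tilde Y)\}.
$$

Let $C$ be the kernel of the augmentation $C_*(\tilde Y)\to\Z$. There are exact
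sequences
\begin{equation}
\label{eq:les}
H^n(\Gamma)\to H^n(Y)\to\mathbb H^n(C)\to H^{n+1}(\Gamma)\to H^{n+1}(Y).
\end{equation}
Apply \eqref{eq:gap} with $m=2$. For $y\in H^4(Y)'$ the image of $y$ in
$\mathbb H^4(C)$ is $\iota_C(e(y))$ for a unique class $e(y)$. This defines a
homomorphism
$$
e\colon H^4(Y)'\to\Ext^2_\Gamma(V,\Z)
$$
whose kernel is the image of $H^4(\Gamma)$.

The pair $(L\tilde Y,\tilde Y)$ is a $\Gamma$ covering of $(L_0Y,Y)$. Let $C'$ be
its chain complex. Then $\mathbb H^3(C')=H^3(L_0Y,Y)$, and this injects into
$H^3(L_0Y)$ because $Y$ is a retract of $L_0Y$. Since $\tilde Y$ has the homotopy
type of a topological abelian group, $L\tilde Y\simeq\tilde Y\times K(V,1)$, with
the constant loops as the first factor. Now $\pi_1(L_0Y)=V\rtimes\Gamma$, and the
K\"unneth formula shows that the classifying map
$(L_0Y,Y)\to(B(V\rtimes\Gamma),B\Gamma)$ induces a map $C'\to C(V)$ which is an
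isomorphism on homology in degrees at most two. By naturality of \eqref{eq:five},
the kernel of $\iota_{C'}\colon\Ext^2_\Gamma(V,\Z)\to\mathbb H^3(C')$ is $\im W$.

The map $\sigma$ kills constant loops, so it defines an equivariant chain map
$C'\to C$ of degree one. It induces plus or minus the identity from $H_1(C')=V$
to $H_2(C)=V$. Using naturality again, for $y\in H^4(Y)'$ we find
$$
\tau_0(y)=\sigma^*\iota_C(e(y))=\pm\iota_{C'}(e(y)).
$$
So $\tau_0(y)=0$ if and only if $e(y)\in\im W$. Together with
Section \ref{sec:kill} and the identity $2W=0$ this gives

\begin{theorem}
\label{th:kernel}
Let $X$ be a connected CW complex with fundamental group $\Gamma$, classifying
map $f\colon X\to B\Gamma$ and second Postnikov stage $j\colon X\to Y$. The kernel
of $\tau_0\colon H^4(X,\Z)\to H^3(L_0X,\Z)$ is
$$
\ker\tau_0=j^*\{y\in H^4(Y)'\mid e(y)\in\im W\}.
$$
In particular
$$
2\ker\tau_0\subseteq f^*H^4(\Gamma,\Z)\subseteq\ker\tau_0,
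$$
and the second inclusion is an equality if every invariant alternating form on
$\pi_2(X)$ is liftable. If $X$ is simply connected then $\tau$ is injective on
$H^4(X,\Z)$.
\end{theorem}

\subsection{Rotations}

Suppose now that $Y\to B\Gamma$ has a section. Then the last map in
\eqref{eq:les} is injective. Hence $e$ is onto, and so is the map
$H^2(Y)\to\mathbb H^2(C)=\Hom_\Gamma(V,\Z)$.

Let $y\in H^4(Y)$ satisfy $\tau_0(y)=0$ and let $u$ be the Euler class of the
circle bundle $r$. By the Gysin sequence $\tau_0^{S^1}(y)=u\cup\lambda$ for some
$\lambda\in H^1(ES^1\times_{S^1}L_0Y)$. Restricting to $BS^1\times Y$, where
$\tau_0^{S^1}(y)$ vanishes, shows that $\lambda$ vanishes there too. So
$r^*\lambda$ is a homomorphism $V\rtimes\Gamma\to\Z$ which is zero on $\Gamma$,
and it is determined by an element of $\Hom_\Gamma(V,\Z)$. It follows that
$r^*\lambda=\tau_0(c)$ for some $c\in H^2(Y)$. As $r^*$ is injective in degree
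one, $\lambda=r_!\ev_0^*(c)$. The Gysin sequence now gives $u\cup\lambda=0$. This
proves

\begin{proposition}
\label{pr:split}
If $Y\to B\Gamma$ has a section then $e$ is onto, and $\tau_0$ and $\tau_0^{S^1}$
have the same kernel on $H^4(Y)$.
\end{proposition}

\section{Essential loops}

A class in the kernel of $\tau_0$ may still be detected on another component of
the loop space, as the top class of $T^4$ is. We now show that this can be
prevented without changing the fundamental group or the fourth cohomology.

Let $X$ be a connected, locally finite simplicial complex of dimension four.
Inside each $4$-simplex replace a ball by a copy $N_i$ of $\CP^2$ with an open
ball removed. Call the resulting polyhedron $X'$ the {\em blow-up} of $X$.
Collapsing a projective line in each $N_i$ gives a map $X'\to X$. Up to homotopy
this map attaches $3$-cells, so it induces isomorphisms on $\pi_1$ and on $H^4$.

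Let $N$ be the disjoint union of the $N_i$. Excision gives a multiplicative map
$H^*(N,\partial N)\to H^*(X')$, with any local coefficients. With integer
coefficients it is onto in degree four, because the complement of the interior of
$N$ deformation retracts to the $3$-skeleton. If $h_i$ generates
$H^2(N_i,\partial N_i)$ then $h_i^2$ generates $H^4(N_i,\partial N_i)$. So any
$x\in H^4(X')$ is the image of a family $(n_ih_i^2)$ with $n_i\in\Z$.

Let $\cZ$ be the local system on $X'$ whose fibre at a point is the free abelian
group on the fibre of the universal cover. Define
$\Delta\colon\cZ\to\cZ\otimes\cZ$ by $\Delta(z)=z\otimes z$ on basis elements, and
let $m\colon\cZ\otimes\cZ\to\Z$ be the pairing in which the basis is orthonormal.
Each $N_i$ is simply connected, so the universal cover has a section $\ell$ over
$N$. Let $\alpha,\beta\in H^2(X',\cZ)$ and $\gamma\in H^4(X',\cZ)$ be the images of
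$(h_i\ell)$, $(n_ih_i\ell)$ and $(n_ih_i^2\ell)$. Then
$$
\alpha\cup\beta=\Delta_*\gamma\quad\text{and}\quad m_*(\alpha\cup\beta)=x.
$$

Suppose $Z$ is a space with a circle action and $g\colon Z\to X'$ sends every
orbit to a non-contractible loop. Monodromy around the orbits is an automorphism
$T$ of the local system $g^*\cZ$. It permutes the basis of each fibre without
fixed points, so $m\circ(1\otimes T)\circ\Delta=0$. On the other hand, the circle
action is a homotopy from the identity of $Z$ to itself and $T$ is transport along
this homotopy. Hence $T$ acts as the identity on $H^*(Z,g^*\cZ)$, and
$$
g^*x=m_*(g^*\alpha\cup T_*g^*\beta)
=(m\circ(1\otimes T)\circ\Delta)_*\,g^*\gamma=0.
$$
Taking $Z=ES^1\times(LX'\setminus L_0X')$ and $g=\ev_0$ we obtain

\begin{proposition}
\label{pr:blow}
For every $x\in H^4(X')$ the class $\tau^{S^1}(x)$ vanishes on all components of
non-contractible loops.
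\end{proposition}

\section{The string class and the fundamental group}

Let $\Gamma$ be a countable group. If $H^4(\Gamma)=0$ and $\Gamma$ has the lifting
property then, by Theorem \ref{th:kernel}, $\tau_0$ is injective on $H^4(X)$ for
every manifold $X$ with fundamental group $\Gamma$. We now construct
counterexamples when either condition fails.

\subsection{Counterexamples}

If $H^4(\Gamma)\neq0$ take $V=0$, $Y=B\Gamma$ and any non-zero $y\in H^4(Y)$.
Otherwise take a countable module $V$ with a form $\omega$ which is not liftable.
Put $Y=E\Gamma\times_\Gamma K(V,2)$, where $\Gamma$ acts on a functorial model of
$K(V,2)$ fixing the base point. By Proposition \ref{pr:split} there is a
$y\in H^4(Y)'$ with $e(y)=W(\omega)\neq0$. In both cases $y\neq0$, and
Theorem \ref{th:kernel} and Proposition \ref{pr:split} give $\tau_0^{S^1}(y)=0$.

The homotopy groups of $Y$ are countable, so we may take $Y$ to be a countable,
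locally finite simplicial complex. Its $4$-skeleton has fundamental group
$\Gamma$, and $y$ is non-zero on it. Let $X'$ be the blow-up of this skeleton and
let $x\in H^4(X')$ be the pull-back of $y$. Then $x\neq0$. Moreover
$\tau^{S^1}(x)=0$, by naturality on the contractible loops and by
Proposition \ref{pr:blow} on the others.

Embed $X'$ as a closed subpolyhedron of $\R^9$ and let $U\simeq X'$ be an open
regular neighbourhood. By Section \ref{sec:pont} there are a $K$ bundle $Q$ and a
rank five spin vector bundle $E$ on $U$ with $p(Q)=\frac12p_1(E)=x$. The total
space $X$ of $E$ is a spin manifold homotopy equivalent to $X'$, and its tangent
bundle is the pull-back of $\R^9\oplus E$. So, pulling $Q$ and $x$ back to $X$,
\begin{equation}
\label{eq:counter}
\pi_1(X)=\Gamma,\qquad p(Q)=\tfrac12p_1(X)=x\neq0,\qquad\tau^{S^1}(x)=0.
\end{equation}

\subsection{Closed manifolds}

Assume that $B\Gamma$ has a finite $4$-skeleton. If $X$ is a closed manifold with
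fundamental group $\Gamma$, the cellular $2$-cycles of its universal cover form a
finitely presented $\Z\Gamma$ module, by Schanuel's lemma. So does $\pi_2(X)$,
which is the quotient by a finitely generated submodule. For closed manifolds we
therefore need the lifting property only for finitely presented modules.

Conversely, suppose that the module $V$ in the construction above is finitely
presented. Then $H_3(\Gamma)$ and $H_1(\Gamma,V)$ are finitely generated, and by
the Serre spectral sequence so is $H_3(Y)$. By the universal coefficient theorem
$y$ is then non-zero on some integral or mod $n$ cycle, and hence on a finite
four-dimensional subcomplex. As $\Gamma$ is finitely presented, we can attach
finitely many $1$-cells and $2$-cells to obtain a connected finite complex with a
map to $Y$ which is an isomorphism on $\pi_1$.

Use a simplicial model of this complex in place of the $4$-skeleton, and take a
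compact regular neighbourhood of its blow-up. The disc bundle $B$ of $E$ is a
compact $14$-manifold with a four-dimensional spine, so $(B,\partial B)$ is
$9$-connected. Hence the closed $13$-manifold $X=\partial B$ satisfies
\eqref{eq:counter}.

In view of Theorem \ref{th:caloron} we have established our main result.

\begin{theorem}
\label{th:main}
For a countable group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item $H^4(\Gamma,\Z)=0$ and $\Gamma$ has the lifting property.
\item For every manifold $X$ with fundamental group $\Gamma$ the transgression
$H^4(X,\Z)\to H^3(LX,\Z)$ is injective.
\item For every $K$ bundle $Q$ over such a manifold, $s(LQ)=0$ if and only if
$p(Q)=0$.
\item For every $K$ bundle $Q$ over such a manifold, $s^{S^1}(LQ)=0$ if and only
if $p(Q)=0$.
\item A spin manifold of dimension at least five with fundamental group $\Gamma$
is string if and only if its loop space is spin.
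\end{enumerate}
If $B\Gamma$ has a finite $4$-skeleton, the five statements are also equivalent
when (2)--(5) are restricted to closed manifolds and the lifting property in (1)
is restricted to finitely presented $\Z\Gamma$ modules.
\end{theorem}

The free products in Proposition \ref{pr:examples} have $H^4=0$. A finitely
generated abelian group which has torsion, or has rank at least four, retracts
onto $\Z/n$ or $\Z^4$ and so has $H^4\neq0$. The rank four module for $\Z^3$ is
finitely presented, since the group ring is Noetherian. This gives

\begin{corollary}
The string class $s(LQ)$ determines the Pontrjagin class $p(Q)\in H^4(X,\Z)$ if
$X$ is simply connected, and more generally if $\pi_1(X)$ is a free product of free
groups and orientable surface groups. Every finitely generated abelian group other
than $1$, $\Z$ and $\Z^2$ is the fundamental group of a closed spin manifold which
is not string and whose loop space is spin.
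\end{corollary}

As $H^4(\Z^3)=0$, the case $\Gamma=\Z^3$ also shows that the factor $2$ in
Theorem \ref{th:kernel} cannot be removed.

\section{Bundle gerbes and reparametrisation}

The group $\D=\Diff^+(S^1)$ acts on the right on $P=LQ$, $LK$ and $\widehat{LK}$.
A string structure $S\to P$ is {\em $\D$ equivariant} if the action on $P$ lifts to
a smooth action on $S$ with $(s\hat g)\phi=(s\phi)(\hat g\phi)$ for all $s\in S$,
$\hat g\in\widehat{LK}$ and $\phi\in\D$. The equivariant string class concerns only
the Borel construction, so we have to build such an action directly.

\subsection{The curving and the Chern--Simons form}

Choose a connection $a$ on $Q\to X$ and write $\ev^*a=A+\Phi\,d\theta$ on
$P\times S^1$. Then $A$ is a connection on $P$, with curvature $F$ say, and $\Phi$
is a Higgs field in the sense of \cite{MurSte}. Let $P^{[k]}$ be the $k$-fold fibre
product over $LX$. Define $\kappa\colon P^{[2]}\to LK$ by
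$\gamma_2=\gamma_1\kappa(\gamma_1,\gamma_2)$, let $\pi_i\colon P^{[2]}\to P$ omit
the $i$th factor and put $\delta=\pi_1^*-\pi_2^*$.

The lifting bundle gerbe \cite{Mur} is the $U(1)$ bundle $J=\kappa^*\widehat{LK}$
with the product induced from $\widehat{LK}$. Let $\mu$ be the left invariant
connection on $\widehat{LK}$ with curvature
$\frac i{4\pi}\int\<\Theta,\partial_\theta\Theta\>d\theta$, where $\Theta$ is the
Maurer--Cartan form. By \cite[Section 5]{MurSte} the connection
$$
\nabla_J=\kappa^*\mu-\frac i{2\pi}\int_{S^1}
\<\pi_2^*A,(\partial_\theta\kappa)\kappa^{-1}\>\,d\theta
$$
is compatible with the product and has curvature $\delta(f)$, where
$$
f=\frac i{2\pi}\int_{S^1}
\Big(\tfrac12\<A,\partial_\theta A\>-\<F,\Phi\>\Big)d\theta.
$$
The integral in $\nabla_J$ is unchanged by reparametrisation. For $\phi\in\D$ the
difference $\phi^*\mu-\mu$ is a closed left invariant one-form on $LK$, and it
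vanishes because the Lie algebra of $LK$ is perfect. So $\nabla_J$ is $\D$
invariant.

We also write $\tau$ for the transgression $\int_{S^1}\ev^*$ of differential forms,
with $d\theta$ placed last. It commutes with $d$. A transgressed form is $\D$
invariant, and its contraction with any vector tangent to a $\D$ orbit is zero. Let
$$
CS(a)=-\frac1{8\pi^2}\Big(\<a,da\>+\tfrac13\<a,[a,a]\>\Big)\in\Omega^3(Q).
$$
The coefficient of $d\theta$ in $-8\pi^2\ev^*CS(a)$ is
$$
\<A,d\Phi-\partial_\theta A\>+\<\Phi,dA+[A,A]\>
=2\<F,\Phi\>-\<A,\partial_\theta A\>-d\<A,\Phi\>.
$$
Hence
\begin{equation}
\label{eq:cs}
2\pi i\,\tau(CS(a))=f+d\zeta,\qquad
\zeta=\frac i{4\pi}\int_{S^1}\<A,\Phi\>\,d\theta.
\end{equation}
The form $\zeta$ is $\D$ invariant, since $\Phi\,d\theta$ transforms as a one-form
on the circle.

\subsection{Equivariant string structures}

Suppose that $p(Q)$ is the Bockstein of a class $y\in H^3(X,\R/\Z)$ with the
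following property.
\begin{itemize}
\item[$(*)$] For every oriented circle bundle $Z$ over a closed oriented surface and
every map $g\colon Z\to X$ we have $y(g_*[Z])=0$.
\end{itemize}
By \cite{CheSim} the connection $a$ defines a differential character on the
$3$-cycles of $X$. Its characteristic class is $p(Q)$, and its pull-back to $Q$ is
integration of $CS(a)$ modulo $\Z$. Two characters with the same characteristic
class differ by a form. So this character is $\pm y+\int\eta$ for some
$\eta\in\Omega^3(X)$. Writing $\eta$ also for its pull-back to $Q$, the form
$H=CS(a)-\eta$ is closed, and by $(*)$
\begin{equation}
\label{eq:periods}
\int_Zg^*H\in\Z
\end{equation}
for every such circle bundle $Z$ and every smooth map $g\colon Z\to Q$.

Taking $Z$ to be a product shows that $\tau(H)$ has integral periods on $P$. So
there is a $U(1)$ bundle $S\to P$ with a connection $\nabla$ of curvature
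$2\pi i\,\tau(H)$ \cite[Chapter 2]{Bry}. For $\gamma\in P$ let $o_\gamma$ be the loop
in $P$ obtained by rotating $\gamma$. The curvature vanishes when contracted with
the rotation field, so the holonomy $h$ around $o_\gamma$ is constant on each
component of $P$. We claim that $S$ can be chosen with $h=1$.

Suppose $n[o_\gamma]=0$ in $H_1(P)$. Then there is a compact oriented surface
$\Sigma$ with one boundary circle, and a map $\Sigma\times S^1\to Q$ which is
$(t,\theta)\mapsto\gamma(\theta+nt)$ on the boundary. Glue on $D^2\times S^1$ by
$(t,\theta)\mapsto(t,\theta+nt)$ and extend the map by $(w,\psi)\mapsto\gamma(\psi)$.
We obtain a map to $Q$ from an oriented circle bundle $Z$ over a closed surface, and
$H$ pulls back to zero on $D^2\times S^1$. So \eqref{eq:periods} gives $h^n=1$. Since
$U(1)$ is divisible, on each component there is a character of the first homology
taking $[o_\gamma]$ to $h^{-1}$. Tensoring $S$ with the corresponding flat bundle
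proves the claim.

The rotations generate $\pi_1(\D)$. So the pull-back of $S$ by any orbit map
$\D\to P$ is flat with trivial holonomy, and parallel transport along orbits defines
a smooth action of $\D$ on $S$. This action preserves $\nabla$, because the curvature
vanishes when contracted with orbit directions. It therefore also preserves
$\nabla-\zeta$. By \eqref{eq:cs} the curvature of $\nabla-\zeta$ is
$f-2\pi i\,\tau(\eta)$, and the second term is pulled back from $LX$. Hence, with the
connection induced by $\nabla-\zeta$, the bundle
$\delta(S)=\pi_1^*S\otimes(\pi_2^*S)^*$ has the same curvature $\delta(f)$ as $J$.

Along the diagonal of $P^{[2]}$ both $J$ and $\delta(S)$ have canonical parallel
sections. As $P^{[2]}\cong P\times LK$ and $LK$ is connected and simply connected,
there is a unique connection preserving isomorphism $J\to\delta(S)$ which matches
these sections. By uniqueness it commutes with $\D$. It also respects the products,
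since the two maps to be compared over $P^{[3]}\cong P\times LK\times LK$ preserve
connections and agree on the diagonal.

This isomorphism lets an element of $\widehat{LK}$ over $g\in LK$ carry $S_\gamma$ to
$S_{\gamma g}$. It thus defines a right action of $\widehat{LK}$ on $S$ which extends
that of $U(1)$, covers the action of $LK$ on $P$ and is compatible with $\D$. We have
shown

\begin{proposition}
\label{pr:equiv}
If $p(Q)$ is the Bockstein of a class satisfying $(*)$ then $LQ$ has a $\Diff^+(S^1)$
equivariant string structure.
\end{proposition}

\subsection{A hyperbolic example}

Let $N$ be a closed non-orientable hyperbolic four-manifold; one is constructed in
\cite{ConMac}. Then $H^4(N)=\Z/2$, and its generator $x$ is the Bockstein of some
$y\in H^3(N,\R/\Z)$.

A standard argument shows that $y$ satisfies $(*)$. Let $Z\to\Sigma$ be an oriented
circle bundle over a closed connected surface and let $g\colon Z\to N$ be a map. The
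class of the fibre is central in $\pi_1(Z)$, and $N$ is aspherical. If the fibre maps
to the identity of $\pi_1(N)$ then $g$ factors up to homotopy through $\Sigma$.
Otherwise the image of $\pi_1(Z)$ lies in the centraliser of a non-trivial element of
$\pi_1(N)$. This centraliser is infinite cyclic, so $g$ factors up to homotopy through
a circle. In both cases $g_*[Z]=0$.

Let $E\to N$ be a rank five spin vector bundle with $\frac12p_1(E)=x$, and let $\nu$ be
the normal bundle of an embedding $N\subset\R^8$. Let $\rho\colon X\to N$ be the unit
sphere bundle of $\nu\oplus E$. Then $X$ is a closed $12$-manifold with
$$
TX\oplus\R\cong\rho^*(TN\oplus\nu\oplus E)\cong\R^8\oplus\rho^*E.
$$
So $X$ is spin and $\frac12p_1(X)=\rho^*x$. The fibre of $\rho$ is $S^8$, so $\rho$ has
a section and $\rho^*x\neq0$. The class $\rho^*y$ satisfies $(*)$, and
Proposition \ref{pr:equiv} applied to the spin frame bundle gives

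\begin{theorem}
\label{th:diff}
There is a closed spin manifold of dimension $12$ which is not string and whose loop
space has a $\Diff^+(S^1)$ equivariant spin structure.
\end{theorem}

\section{Conclusion}

Theorem \ref{th:main} settles for which fundamental groups the ordinary or rotation
equivariant string class always detects the Pontrjagin class. We do not have the
corresponding classification for string structures with a smooth action of
$\Diff^+(S^1)$. Their existence forces $p(Q)=0$ for the groups in
Theorem \ref{th:main}, and it does not for the hyperbolic group used in
Theorem \ref{th:diff}. We do not know whether it forces $p(Q)$ to vanish in real
cohomology on every manifold.

\end{document}
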